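\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4}
\begin{document}

\title{Relaxation-free polar coreless vortices in
spin-orbital-angular-momentum coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spin-orbital-angular-momentum coupling was first realized with a polar
coreless vortex in an excited dressed state, which lived for 0.1~s at
Raman resonance. We show theoretically that the same vortex becomes the
lowest dressed state when the same two beams, together with a microwave
field, drive hyperfine transitions. We prove that the fraction of atoms
leaving this state under the many-body dynamics stays small for all
times. For every winding number, we also prove that above an explicit
coupling threshold the unsplit vortex is the unique Gross-Pitaevskii
ground state, even with the ferromagnetic interaction of $^{87}$Rb. For
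the original excited state we derive a collisional decay rate with no
adjustable parameter. Its leading channel flips a single spin, and gives
an intrinsic decay time above 10~s at detunings of 2~kHz or more.
\end{abstract}

\maketitle

Laser dressing ties the spin of a neutral atom to its motion, and has
made ultracold gases a testing ground for gauge fields and topological
matter~\cite{Lin2011,Goldman2014}. When one Raman beam is a
Laguerre-Gaussian (LG) mode, each spin flip changes the atom's
orbital-angular-momentum (OAM). Chen \textit{et al.}~\cite{Chen2018}
demonstrated this spin-orbital-angular-momentum coupling (SOAMC) in an
$F=1$ $^{87}$Rb Bose-Einstein condensate (BEC). Their atoms occupied the
middle dressed state, a polar ($\langle\vec F\rangle=0$) coreless vortex.
It decayed in about 0.1~s at resonance. The loss was modeled by collisions
that flip both spins, with the calculated rate multiplied by 4.2. Without
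the light the vortex cores split, and polar skyrmions imprinted by
magnetic fields decay as well~\cite{Choi2012}.

Later experiments avoided the relaxation by using the lowest dressed
state~\cite{PKChen2018,Zhang2019,Liu2024,Chien2026}, for which a lifetime
of 4.5~s was reported~\cite{PKChen2018}; see Ref.~\cite{Peng2022} for a
review. That state is fully magnetized, so its stability comes at the
price of the polar order.

In this Letter we show how to keep both. For an OAM transfer $\ell\hbar$
with integer $\ell\ge1$, the dressed state of Ref.~\cite{Chen2018} is
\begin{equation}
|\xi_0\rangle=\Big[-e^{i\ell\phi}\frac{\sin\beta}{\sqrt2},\ \cos\beta,\
e^{-i\ell\phi}\frac{\sin\beta}{\sqrt2}\Big]^{\rm T}.
\label{eq:xi}
\end{equation}
It has zero spin projection along the director
$\vec d=(\sin\beta\cos\ell\phi,-\sin\beta\sin\ell\phi,\cos\beta)$. We
replace the vector coupling $\hbar\Omega_{\rm eff}\,\vec d\cdot\vec F$ of
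that experiment by a tensor coupling,
\begin{equation}
\hat h=-\frac{\hbar^2}{2m}\nabla^2+V+G\,(\vec d\cdot\vec F)^2+q\hat F_z^2,
\label{eq:h}
\end{equation}
where $V$ is the spin-independent trap, $G>0$ is a light-induced gap and
$q$ is the quadratic Zeeman energy. A local spin rotation gives the usual
SOAMC term $(\hbar\ell/mr^2)L_z\hat F_z$, but $|\xi_0\rangle$ is now the
lowest level. We first calculate the decay under vector coupling. We then
construct Eq.~\eqref{eq:h} and prove that it removes both the relaxation
and the splitting. All results are analytical.

Several ingredients are known. Off-resonant hyperfine dressing tunes the
quadratic Zeeman energy~\cite{Gerbier2006}, and its spatial modulation
has been proposed~\cite{Lao2020}. Tripod couplings with opposite LG
windings were introduced for their dark states~\cite{Ruseckas2005}; we use
the bright state. The closest proposal couples OAM to the nematic
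tensor~\cite{LChen2020}, and its vortices wind in a mixed spin-nematic
subspace. Phase diagrams of spin-1 SOAMC gases have been obtained
numerically~\cite{LChen2016}. Two-body decay of dressed states, including
single flips, was calculated and measured for linear momentum coupling in
Ref.~\cite{Zhang2013}.

Consider first the vector coupling, with Raman coupling $\Omega(r)$,
detuning $\delta$, $\tan\beta=\Omega/\delta$ and
$\Omega_{\rm eff}=\sqrt{\Omega^2+\delta^2}$. A moving atom sees $\vec d$
turn, so its velocity fluctuations flip its spin, as in a thermal gas in
an inhomogeneous field~\cite{Cates1988}. In a BEC at zero temperature
these fluctuations come from the quantum depletion, which also carries
the spin conductivity~\cite{Sekino2022}. The leading process creates one
Bogoliubov excitation and one atom in the lower dressed state. For density
$n$ and spin-independent interaction $c_0=4\pi\hbar^2a/m$, the initial
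rate per atom is (see supplement)
\begin{equation}
\Gamma=\frac{\sqrt{4\pi na^3}}{3}\,\frac{\hbar|\nabla\vec d|^2}{m}\,
\frac{x^3}{(1+x)^{7/2}},\quad x=\frac{\hbar\Omega_{\rm eff}}{c_0n}.
\label{eq:rate}
\end{equation}
This is the leading order in $na^3$ and in the gradients. The double flip
considered in Ref.~\cite{Chen2018} first enters at order
$|\nabla\vec d|^4$. The last factor peaks at $x=6$, so
$\Gamma\le0.282\sqrt{na^3}\,\hbar|\nabla\vec d|^2/m$ for any Raman
coupling.

The experiment had $\ell=1$, $N=4\times10^5$ atoms, a Thomas-Fermi (TF)
radius $R=10~\mu$m, and
$\Omega(r)=\Omega_M\sqrt e\,(r/r_M)e^{-r^2/2r_M^2}$ with
$\Omega_M/2\pi=10$~kHz and $r_M=17~\mu$m. The average over the cloud obeys
\begin{equation}
\bar\Gamma\le0.63\sqrt{n_Ma^3}\,\frac{\hbar}{mR^2}
\ln\Big(1+\frac{R^2}{r_0^2}\Big),
\label{eq:avg}
\end{equation}
where $n_M$ is the peak density and $r_0=r_M|\delta|/(\sqrt e\,\Omega_M)$.
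For $|\delta|/2\pi\ge2$~kHz this gives $\bar\Gamma<0.09~{\rm s}^{-1}$, or
less than $1\%$ loss in 0.1~s. At these detunings, spontaneous relaxation
of the condensate in the ideal Raman field is therefore too slow to be the
loss seen in Ref.~\cite{Chen2018}. We do not identify its cause. Thermal
atoms, secondary collisions and stray Raman light lie outside
Eq.~\eqref{eq:rate}, and so does the nonadiabatic core near $\delta=0$.

To close all downward channels at once, the polar state must be the lowest
one. No static combination $\hbar\vec\Omega\cdot\vec F+q\hat F_z^2$ can do
this for a texture. Its expectation value in a polar state is
$q(1-d_z^2)$. A nondegenerate lowest state that is polar must be the only
minimum of this function up to sign, which forces
$\vec d=\pm{\mathbf e}_z$.

We therefore use the $F=2$ manifold, while keeping the co-propagating
Gaussian and LG beams and the transverse bias field. The transition
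$|1,m_F\rangle\to|2,m_F'\rangle$ lies at $\omega_{\rm hf}+\nu\omega_Z$,
where $\nu=m_F+m_F'$ and $\omega_Z$ is the linear Zeeman shift. Four equal
sidebands on the Gaussian beam drive $\nu=\pm1,\pm3$, and a uniform
microwave of strength $\Omega_0$ drives $\nu=0$. All five tones are
detuned below resonance by $\Delta$. The matrix $\hbar C$ coupling $F=1$
to $F=2$ then satisfies (see supplement)
\begin{equation}
C^\dagger C=(\Omega_0^2+\Omega^2)|\xi_0\rangle\langle\xi_0|+3\Omega^2,
\quad\tan\beta=\frac{\Omega}{\Omega_0}.
\label{eq:CC}
\end{equation}
The $\nu=\pm1$ tones unavoidably shift $|1,0\rangle$, and the $\nu=\pm3$
tones complete this shift to a scalar. For any $\Delta>0$, the lowest of
the eight dressed states is thus nondegenerate, and its $F=1$ part is
exactly $|\xi_0\rangle$. The microwave takes over the role of $\delta$.
For $\Delta\gg\Omega,\Omega_0$ we obtain Eq.~\eqref{eq:h} with
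\begin{equation}
G=G_0/\cos^2\beta,\qquad G_0=\hbar\Omega_0^2/\Delta .
\label{eq:G}
\end{equation}

We now include collisions to all orders. Let
$\bar W=(\hbar^2/2mN)\int n|\nabla\vec d|^2$ be the mean geometric scalar
potential, and let $\hat N_\perp$ count the atoms outside $|\xi_0\rangle$.

\textit{Theorem 1.} Consider $N$ bosons with the Hamiltonian
\eqref{eq:h}, $q=0$, and any repulsive spin-independent pair potential.
Prepare them in the spinless many-body ground state, of density $n$, with
each spin in $|\xi_0(\vec r)\rangle$. Then at all times
\begin{equation}
\langle\hat N_\perp(t)\rangle/N\le\bar W/G_0 .
\label{eq:thm1}
\end{equation}
The proof uses no cylindrical symmetry, so off-centered beams are
allowed. In the supplement it is given in a form that also covers all
eight levels, spin-dependent interactions, excess initial energy and
static perturbations.

Finally, we show that the cores do not split. This needs a separate
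argument, because a state with another circulation, or with a magnetized
core, might have lower energy. Consider the Gross-Pitaevskii (GP) energy
\begin{equation}
E[\Psi]=\langle\Psi|\hat h|\Psi\rangle+\frac12\int
\big(c_0n^2+c_2|\Psi^\dagger\vec F\Psi|^2\big)
\end{equation}
at fixed $N$, with $G$ from Eq.~\eqref{eq:G}, $q\ge0$, and any confining
trap $V(r,z)$. Let $c_-=\max(0,-c_2)$, and assume $c_0>4c_-/3$. The beam
profile $\Omega(r,z)\not\equiv0$ is continuous and otherwise arbitrary. It
enters only through two numbers $r_0$ and $\beta_M<\pi/2$, chosen so that
\begin{equation}
0\le\tan\beta\le r/r_0,\qquad\beta\le\beta_M .
\label{eq:profile}
\end{equation}
Set $E_L=\hbar^2\ell^2/2mr_0^2$. Let $\Psi_0$ minimize $E$ among the
states $\sqrt{n_0(r,z)}$ times the spinor \eqref{eq:xi}, with $\beta$
replaced by a free angle $\theta(r,z)$, and let $n_M=\max n_0$.

\textit{Theorem 2.} Suppose that
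\begin{equation}
\lambda\equiv\frac{G_0}{4}\min(1,3\cos\beta_M)-8E_L-2c_-n_M>0.
\label{eq:cond}
\end{equation}
Then every state $\Psi$, symmetric or not, obeys
\begin{equation}
E[\Psi]-E[\Psi_0]\ge\int\Big[\lambda n_\perp
+\frac{3c_0-4c_-}{6}(n-n_0)^2\Big],
\label{eq:thm2}
\end{equation}
where $n_\perp$ is the density in spin states locally orthogonal to
$\Psi_0$. Up to a constant phase, $\Psi_0$ is the only ground state. Its
$|0\rangle$ component has no zero. Its $|\pm1\rangle$ components vanish
only on the axis, around which they wind $\pm\ell$ times.

The ground state is thus exactly polar, and even its multiply charged
cores are unsplit. Since the GP dynamics conserves $E$,
Eq.~\eqref{eq:thm2} bounds the growth of any perturbation for all times. A
threshold proportional to $E_L$ is necessary: in a ring trap the
conclusion can fail for $G_0<E_L/24$ (see supplement).

As an example we keep $\Omega(r)$, $N$ and the total trap of
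Ref.~\cite{Chen2018}, and choose $\Omega_0/2\pi=4$~kHz and
$\Delta/2\pi=50$~kHz. This reproduces the texture measured at
$\delta/2\pi=4$~kHz, with $G_0=h\times320$~Hz, $r_0=4.1~\mu$m and
$\cos\beta_M=0.37$. With the TF density, the three terms of
Eq.~\eqref{eq:cond} are $h\times80$, $27$ and $17$~Hz, so the condition
holds for $^{87}$Rb. Also $\bar W<h\times2.9$~Hz, and Eq.~\eqref{eq:thm1}
keeps more than $99\%$ of the atoms in $|\xi_0\rangle$. A mean-field
estimate of the spin-dependent correction changes this to $98\%$.

The theorems concern a closed system in the rotating wave approximation.
They do not bound photon scattering, three-body loss, field noise, or
inelastic collisions of the $F=2$ admixture, which in the example rises
from $0.6\%$ on the axis to $9\%$ at the edge. Thermal atoms can also
cross the gap, as reported in Ref.~\cite{PKChen2018}; here
$G_0/k_B=15$~nK. These effects would set the lifetime in an experiment.

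In conclusion, the polar coreless vortex of an SOAMC condensate need not
be a metastable state. Hyperfine dressing makes it the ground state for
any winding number, protected against both collisional relaxation and core
splitting. Equation~\eqref{eq:CC} and Theorem~1 hold for any smooth
amplitude and phase pattern of the Raman beam. Polar vortex pairs and
vortex arrays written with a spatial-light-modulator could therefore be
held and studied in equilibrium.

\widetext
\clearpage
\begin{center}
\textbf{\large Supplemental Materials}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Formalism of hyperfine-dressed states}

\subsection{Coupling matrix}

The spatial $z$ axis is along the beams. In spin space we take $z$ along
the bias field and $x$ along the beams. The five tones have frequencies
$\omega_\nu=\omega_{\rm hf}+\nu\omega_Z-\Delta$. The LG beam has frequency
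$\omega_L$ and phase $e^{i\ell\phi}$. The Gaussian beam has the orthogonal
linear polarization, with sidebands at $\omega_L+\omega_1$,
$\omega_L+\omega_3$, $\omega_L-\omega_{-1}$ and $\omega_L-\omega_{-3}$.
The LG photon is emitted for $\nu>0$ and absorbed for $\nu<0$, so one LG
beam supplies both signs of the winding.

The vector light shift acts on the electron spin $\hat S_x$. With the
sideband phases locked to the microwave, we write it as
\begin{equation}
4\hbar\Omega\sum_{\nu=\pm1,\pm3}
\left(e^{-i\,{\rm sgn}(\nu)\ell\phi}e^{-i\omega_\nu t}+{\rm c.c.}\right)
\hat S_x .
\end{equation}
For nuclear spin $3/2$,
$\langle2,m_F\pm1|\hat S_x|1,m_F\rangle=\pm\sqrt{(2\pm m_F)(3\pm m_F)}/8$.
Set $A=\Omega e^{-i\ell\phi}/\sqrt2$. In the rotating wave approximation
the internal Hamiltonian is time independent,
\begin{equation}
\hbar\begin{pmatrix}0&C^\dagger\\ C&\Delta\end{pmatrix},\qquad
C=\begin{pmatrix}
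\sqrt6A&0&0\\
0&\sqrt3A&0\\
-A&\Omega_0&A^*\\
0&-\sqrt3A^*&0\\
0&0&-\sqrt6A^*
\end{pmatrix}.
\label{eq:C}
\end{equation}
The columns of $C$ are $m_F=1,0,-1$ and its rows are $m_F'=2,\dots,-2$.
The middle row equals $\sqrt{\Omega_0^2+\Omega^2}\,\langle\xi_0|$. The
other four rows add $6|A|^2=3\Omega^2$ to each diagonal element of
$C^\dagger C$ and nothing off the diagonal. This proves
Eq.~\eqref{eq:CC}, for any complex function $A(\vec r)$.

\subsection{Dressed eigenstates and gauge potential}

Each eigenvalue $\Lambda$ of $C^\dagger C$ gives two levels
$\hbar[\Delta/2\pm\sqrt{\Delta^2/4+\Lambda}]$, and two more levels stay at
$\hbar\Delta$. The eigenvalues are $\Lambda_0=\Omega_0^2+4\Omega^2$ for
$|\xi_0\rangle$, and $3\Omega^2$ twice. The lowest dressed state and the
gap above it are therefore
\begin{equation}
|\zeta\rangle=\cos\chi\,|\xi_0\rangle
-\sin\chi\,\frac{C|\xi_0\rangle}{\sqrt{\Lambda_0}},\qquad
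G=\hbar\sqrt{\Delta^2/4+\Lambda_0}-\hbar\sqrt{\Delta^2/4+3\Omega^2},
\end{equation}
with $\tan2\chi=2\sqrt{\Lambda_0}/\Delta$. The $F=2$ admixture is
$\sin^2\chi$. Only the components $|1,\pm1\rangle$ and $|2,\pm1\rangle$
depend on $\phi$. Within each pair they have equal weights and opposite
windings, so the gauge potential $i\hbar\langle\zeta|\nabla\zeta\rangle$
vanishes, as it does for $|\xi_0\rangle$.

For large $\Delta$ the $F=1$ Hamiltonian is $-\hbar C^\dagger C/\Delta$.
Since $(\vec d\cdot\vec F)^2=1-|\xi_0\rangle\langle\xi_0|$,
\begin{equation}
-\frac{\hbar}{\Delta}C^\dagger C=-\frac{\hbar\Lambda_0}{\Delta}
+\frac{\hbar(\Omega_0^2+\Omega^2)}{\Delta}(\vec d\cdot\vec F)^2 .
\end{equation}
This gives Eqs.~\eqref{eq:h} and \eqref{eq:G}. The first term is
anti-trapping and is included in $V$. In the example it varies by about
$h\times5$~kHz across the cloud, so the dipole trap must be tightened to
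offset it.

\subsection{Neglected couplings}

Each tone also drives the other transitions, off resonance by at least
about $2\omega_Z$. The resulting shifts are of relative order
$\Delta/\omega_Z$, which is $0.09$ for the bias field of
Ref.~\cite{Chen2018}. The largest is a linear Zeeman shift of about
$3\hbar\Omega^2/\omega_Z$. It follows the LG intensity, and can be
canceled by unbalancing the $\nu=\pm3$ sidebands. The nuclear magnetic
moment changes the detunings of $|2,\pm1\rangle$ to
$\Delta\mp\omega_I$, with $\omega_I/2\pi\approx2$~kHz. This adds
$3\hbar\Omega^2\omega_I^2/\Delta^3$ to $q$. The proof of Theorem~2 allows
such a position-dependent $q\ge0$.

\section{Decay of the middle dressed state}

\subsection{Rate from Bogoliubov theory}

This section treats the vector coupling perturbatively. As in the decay
calculation of Ref.~\cite{Chen2018}, we keep only the interaction $c_0$.
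We expand the field operator in the local dressed states,
$\hat\Psi=\sum_j\hat\psi_j|\xi_j(\vec r)\rangle$ with $j=0,\pm1$. The
interaction depends only on the total density and keeps its form. The
Raman term is diagonal, with energies $jD$, where
$D=\hbar\Omega_{\rm eff}$. Only the kinetic energy changes $j$. At first
order in the gradients, its part connecting $j=0$ to $j=-1$ is
\begin{equation}
\hat H_1=\frac{\hbar^2}{2m}\int\vec b\cdot
\left[(\nabla\hat\psi_{-1}^\dagger)\hat\psi_0
-\hat\psi_{-1}^\dagger\nabla\hat\psi_0\right]+{\rm H.c.},\qquad
\vec b=\langle\xi_{-1}|\nabla\xi_0\rangle .
\end{equation}
Here $|\vec b|^2=|\nabla\vec d|^2/2$, because $\nabla\xi_0$ has equal
weights on $\xi_{\pm1}$ and none on $\xi_0$.

The golden-rule rate is quadratic in $\hat H_1$. At leading order all
other gradients can thus be dropped, and each part of the cloud is a
uniform gas with
\begin{equation}
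\hat H_1=-\frac{i\hbar^2}{m}\sum_{\vec k}(\vec b\cdot\vec k)\,
\hat a_{-1,\vec k}^\dagger\hat a_{0,\vec k}+{\rm H.c.}
\end{equation}
The condensate mode $\vec k=0$ does not appear. For the other modes,
$\hat a_{0,\vec k}=u_k\hat\alpha_{\vec k}-v_k\hat\alpha_{-\vec k}^\dagger$.
With $U=c_0n$ and $\epsilon_k=\hbar^2k^2/2m$, the Bogoliubov energy is
$E_k=\sqrt{\epsilon_k(\epsilon_k+2U)}$, and
$v_k^2=(\epsilon_k+U-E_k)/2E_k$. A flipped atom costs $\epsilon_k-D$,
since its mean-field energy cancels the chemical potential. Acting on the
Bogoliubov vacuum, $\hat H_1$ creates one excitation of each kind, so
\begin{equation}
n\Gamma=\frac{2\pi}{\hbar}\int\frac{d^3k}{(2\pi)^3}\,
\frac{\hbar^4|\vec b\cdot\vec k|^2}{m^2}\,v_k^2\,
\delta(E_k+\epsilon_k-D).
\end{equation}
The corresponding process into $j=+1$ cannot conserve energy. On the
energy shell,
\begin{equation}
\epsilon_k=\frac{D^2}{2(D+U)},\qquad
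v_k^2=\frac{U^2}{2E_k(D+U)},\qquad
\frac{d(E_k+\epsilon_k)}{d\epsilon_k}=\frac{D+U}{E_k}.
\end{equation}
The density of states is $mk/2\pi^2\hbar^2$, and the angular average of
$|\vec b\cdot\vec k|^2$ is $k^2|\vec b|^2/3$. With $x=D/U$,
\begin{equation}
\Gamma=\frac{\hbar k^3|\vec b|^2}{6\pi mn}\,\frac{1}{(1+x)^2},\qquad
k^2=\frac{4\pi an\,x^2}{1+x},
\end{equation}
which is Eq.~\eqref{eq:rate}. The expansion requires the fields to vary
slowly over $1/k$. At the center of the cloud, $kr_0\approx6$ for
$\delta/2\pi=2$~kHz and $kr_0\approx20$ for 4~kHz.

\subsection{Comparison with known results}

For $x\gg1$, $v_k\to U/D$. The matrix element is then $U$ times the spin
overlap $\hbar^2\vec b\cdot\vec k/mD$ of one flipped atom, in agreement
with the two-body Born amplitude of Ref.~\cite{Zhang2013}. A double flip
contains two such overlaps, each of order $|\nabla\vec d|/k$. Its rate is
smaller by a factor of order $|\nabla\vec d|^2/k^2$, which is about
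$10^{-3}$ at $r=5~\mu$m.

The full dependence on $x$ can be checked at $D=0$. There a uniform
$\vec b$ describes a spin counterflow, with energy $\hbar^2|\vec b|^2/2m$
per atom. The second-order shift from $\hat H_1$ lowers this energy by
\begin{equation}
\int_0^\infty\frac{\hbar\Gamma}{2\pi}\frac{dx}{x}
=\frac{\hbar^2|\vec b|^2}{2m}\,\frac{64}{45\sqrt\pi}\sqrt{na^3},
\end{equation}
where we used $\int_0^\infty x^2(1+x)^{-7/2}dx=16/15$. This matches the
known effective mass $m^*/m=1+(64/45\sqrt\pi)\sqrt{na^3}$ of an impurity
with the same mass and scattering length as the gas~\cite{Ardila2015}.

\subsection{Averages over the cloud}

For the $\ell=1$ beam, $|\tan\beta|\le r/r_0$ and
$r\partial_r\beta=(1-r^2/r_M^2)\sin\beta\cos\beta$. Inside the cloud,
therefore,
\begin{equation}
|\nabla\vec d|^2=(\partial_r\beta)^2+\frac{\sin^2\beta}{r^2}
\le\frac{1-\cos^4\beta}{r^2}\le\frac{r^2+2r_0^2}{(r^2+r_0^2)^2}.
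\end{equation}
Let $\tau=r^2/R^2$ and $\tau_0=r_0^2/R^2$. After integration along $z$,
the TF weights $n/N$ and $(n/N)\sqrt{n/n_M}$ become
$\frac52(1-\tau)^{3/2}d\tau$ and $\frac{45\pi}{64}(1-\tau)^2d\tau$. We
bound both powers by $1-\tau$ and use
\begin{equation}
\int_0^1(1-\tau)\frac{\tau+2\tau_0}{(\tau+\tau_0)^2}\,d\tau
=\ln(1+1/\tau_0).
\end{equation}
This gives Eq.~\eqref{eq:avg}, and
$\bar W\le(5\hbar^2/4mR^2)\ln(1+R^2/r_0^2)$. For the hyperfine scheme,
$\Omega_0$ replaces $|\delta|$ in $r_0$. The numbers in the main text use
$\hbar/m=731~\mu{\rm m}^2/$s, $a=5.3$~nm, $n_M=239~\mu{\rm m}^{-3}$ and
$c_2/c_0=-4.6\times10^{-3}$.

\section{Many-body time evolution}

We prove Theorem~1 for any finite number of internal states. Let
\begin{equation}
\hat H=\sum_i\Big[-\frac{\hbar^2}{2m}\nabla_i^2+V(\vec r_i)
+\hat M(\vec r_i)\Big]+\sum_{i<j}\hat v(\vec r_i-\vec r_j).
\end{equation}
The lowest local eigenvalue is absorbed into $V$, so that
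$\hat M|\zeta\rangle=0$ for a smooth unit spinor $\zeta(\vec r)$. We
assume $\hat M\ge G_{\min}(1-|\zeta\rangle\langle\zeta|)$, and
$\hat N_\perp$ now counts atoms outside $\zeta$. Both
Eq.~\eqref{eq:h} and Eq.~\eqref{eq:C} have this form. Choose
nonnegative scalar potentials $v_\pm$ such that $\hat v\ge v_-$, and such
that the expectation of $\hat v$ in $\zeta(\vec r)\otimes\zeta(\vec r')$
is at most $v_+$. Let $E_\pm$ be the ground state energies of $N$ spinless
bosons in $V$ with the interactions $v_\pm$.

For a many-body spinor wave function $\Phi$, let $|\Phi|$ be its norm in
spin space at fixed positions. This is a normalized symmetric scalar
function, and $|\nabla_i|\Phi||\le|\nabla_i\Phi|$~\cite{LiebLoss}. Using
it as a trial function for $E_-$ gives the operator inequality
\begin{equation}
\hat H\ge E_-+G_{\min}\hat N_\perp .
\label{eq:op}
\end{equation}

Now let $\Phi_+$ be the real ground state belonging to $E_+$, with density
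$n$, and take the initial state $\Phi_+\prod_i\zeta(\vec r_i)$. The cross
terms in its kinetic energy vanish because
${\rm Re}\langle\zeta|\nabla\zeta\rangle=0$. Its energy is thus at most
$E_++N\bar W$, where $\bar W=(\hbar^2/2mN)\int n|\nabla\zeta|^2$. More
generally, take any pure or mixed initial state with energy at most
$E_++N(\bar W+e)$. Energy conservation and Eq.~\eqref{eq:op} give, for
all $t$,
\begin{equation}
\frac{\langle\hat N_\perp(t)\rangle}{N}\le
\frac{\bar W+(E_+-E_-)/N+e}{G_{\min}} .
\label{eq:general}
\end{equation}
Theorem~1 is the case $v_+=v_-$, $e=0$, $\zeta=\xi_0$ and
$G_{\min}=G_0$. If a further static one-body term of norm at most $w$ is
present, $\langle\hat H\rangle$ can change by at most $2Nw$, which adds
$2w$ to the numerator.

For $F=1$ $^{87}$Rb we may model the interaction as
$\hat v=v_2+(v_0-v_2)\hat P_0$, where $v_0\ge v_2$ and $\hat P_0$ projects
on total spin zero. Two polar spinors have
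$\langle\hat P_0\rangle=(\vec d\cdot\vec d')^2/3\le1/3$. Hence $v_-=v_2$
and $v_+=(v_0+2v_2)/3$ are admissible. The mean-field estimate of
$(E_+-E_-)/N$ is $|c_2|\int n^2/2N=2|c_2|n_M/7\approx h\times2.5$~Hz. The
right side of Eq.~\eqref{eq:general} is then below $2\%$ in the example.

\section{Ground state with mean field interactions}

We prove Theorem~2 in units with $\hbar^2/2m=1$. The trap is locally
bounded and tends to infinity at infinity. The existence and positivity
arguments follow the scalar theory~\cite{Lieb2000,LiebLoss}. The main new
step maps a state of any angular momentum to a symmetric state of the same
density, so that the unknown mean-field potential cancels from the
comparison.

\subsection{Angular momentum sectors}

We use the local spin basis
\begin{equation}
e_1=\tfrac{1}{\sqrt2}\big[-e^{i\ell\phi},0,e^{-i\ell\phi}\big]^{\rm T},
\qquad e_2=\ell^{-1}\partial_\phi e_1,\qquad e_3=[0,1,0]^{\rm T}.
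\end{equation}
These spinors are orthonormal, and they are real vectors in the Cartesian
spin basis. For any angle $\alpha$ define the polar spinor
$\xi(\alpha)=e_1\sin\alpha+e_3\cos\alpha$, so that $\xi_0=\xi(\beta)$.
Every state is a sum over integers $J$ of
$e^{iJ\phi}(u_1e_1+iu_2e_2+u_3e_3)$, where $u=(u_1,u_2,u_3)$ depends on
$J$, $r$ and $z$. The operator $\hat h$ does not mix different $J$. In
each sector its coefficients are real, so the real and imaginary parts of
$u$ also decouple. For real $u$, its energy density is
\begin{equation}
|\nabla u|^2+V|u|^2+q(u_1^2+u_2^2)
+G\big[|u|^2-(u_1\sin\beta+u_3\cos\beta)^2\big]
+\frac{(Ju_1-\ell u_2)^2+(\ell u_1-Ju_2)^2+J^2u_3^2}{r^2}.
\label{eq:sector}
\end{equation}
We call a state symmetric if $J=0$, $u$ is real and $u_2=0$. Such a state
has $\Psi^\dagger\vec F\Psi=0$.

\subsection{The symmetric state}

A minimizer $\Psi_0=\sqrt{n_0}\,\xi(\theta)$ among symmetric states exists
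because the trap is confining. Replacing $(u_1,u_3)$ by $(|u_1|,|u_3|)$,
and then $\theta$ by $\min(\theta,\beta_M)$, keeps the density and raises
no term of Eq.~\eqref{eq:sector}. We may thus take
$0\le\theta\le\beta_M$. The Euler-Lagrange equation is
\begin{equation}
\hat{\mathcal K}\Psi_0=0,\qquad\hat{\mathcal K}=\hat h+c_0n_0-\mu .
\end{equation}
It couples $u_1$ and $u_3$ by $-G\sin\beta\cos\beta\le0$. By the strong
maximum principle, $u_3$ is either positive everywhere or identically
zero, and the same holds for $u_1$ on $r>0$. If one of them vanished, its
equation would force the other to vanish wherever $\beta>0$, and hence
everywhere. So both are positive. This gives the zeros and windings stated
in Theorem~2.

Write $Q[\Psi]=\langle\Psi|\hat{\mathcal K}|\Psi\rangle$, and define
\begin{equation}
\kappa=\frac{G_0}{4}\min(1,3\cos\beta_M),\qquad
\eta=\frac{\pi}{4}-\frac{\beta_M}{2},\qquad
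\tilde\alpha=\alpha+\eta\ \text{ for any angle }\alpha .
\end{equation}
The shift by $\eta$ supplies a strictly positive coupling even where the
LG beam is dark. Both $\tilde\beta$ and $\tilde\theta$ lie in
$[\eta,\pi/2-\eta]$, and $\sin2\eta=\cos\beta_M$. Consequently
\begin{equation}
G\ge4\kappa,\qquad
G\sin2\tilde\beta\ge G_0\cos\beta_M\ge\tfrac43\kappa,\qquad
G\cos^2\tilde\beta=G_0(\cos\eta-\tan\beta\sin\eta)^2
\ge\frac{G_0}{4\cos^2\eta}\ge\kappa .
\label{eq:three}
\end{equation}

For a symmetric state $\sqrt\rho\,\xi(\Theta)$ we use the rotated
components $(w_1,w_3)=\sqrt\rho\,(\sin\tilde\Theta,\cos\tilde\Theta)$. In
these components the off-diagonal element of $\hat{\mathcal K}$ is $-K$,
where
\begin{equation}
2K=G\sin2\tilde\beta+(q+\ell^2/r^2)\sin2\eta\ge\tfrac43\kappa .
\end{equation}
The components $w_i^0$ of $\Psi_0$ are positive, so we can write
$w_i=t_iw_i^0$. We multiply the two Euler-Lagrange equations by
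$t_i^2w_i^0$, integrate, and subtract the result from $Q$. This gives
\begin{equation}
Q=\int\Big[\sum_{i=1,3}(w_i^0)^2|\nabla t_i|^2
+Kw_1^0w_3^0(t_1-t_3)^2\Big].
\end{equation}
The last term equals $2K\rho\sin^2(\Theta-\theta)/\sin2\tilde\theta$.
Therefore
\begin{equation}
Q[\sqrt\rho\,\xi(\Theta)]\ge\tfrac43\kappa\int\rho\sin^2(\Theta-\theta).
\label{eq:sym}
\end{equation}
The calculation holds for functions of compact support away from the
axis. These are dense in the energy norm, so Eq.~\eqref{eq:sym} holds for
all symmetric states.

\subsection{Comparison with all other states}

Take a real $u=\sqrt\rho\,\vec s$ in sector $J$, with $|\vec s|=1$. The
fraction of this state orthogonal to $\xi(\alpha)$ is
$P(\alpha)=1-(s_1\sin\alpha+s_3\cos\alpha)^2$. Define
\begin{equation}
f=s_1\cos\eta+s_3\sin\eta,\quad g=s_3\cos\eta-s_1\sin\eta,\quad
\vartheta=\arcsin|f|-\eta,\quad p=|f|\sqrt{1-f^2}-fg\ge0 .
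\end{equation}
We have $s_1\sin\alpha+s_3\cos\alpha=f\sin\tilde\alpha+g\cos\tilde\alpha$
and $1-f^2=g^2+s_2^2$. Expanding the squares gives the identity
\begin{equation}
P(\alpha)=\sin^2(\vartheta-\alpha)+s_2^2\cos^2\tilde\alpha
+p\sin2\tilde\alpha .
\label{eq:P}
\end{equation}

Let $B=\arctan(r/r_0)$ for $J\ne0$, and $B=\pi/2$ for $J=0$. In both cases
$\beta\le B$ by Eq.~\eqref{eq:profile}, and $r\partial_rB=\sin B\cos B$.
We compare $u$ with the symmetric state $\sqrt\rho\,\xi(\Theta)$, and
measure their difference by $\Sigma$, where
\begin{equation}
\Theta=\min[\max(\vartheta,0),B],\qquad
\Sigma=4\sin^2(\vartheta-\Theta)+s_2^2+p .
\end{equation}
The two states have the same density, so $V+c_0n_0-\mu$ contributes
equally to both. We treat the other terms in turn.

(i) \textit{Atom-light coupling.} The angle $\Theta$ lies between $\beta$
and $\vartheta$, and $|\vartheta-\beta|\le\pi/2$. For
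$\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2\le\pi/2$,
\[
\sin^2(\alpha_1+\alpha_2)-\sin^2\alpha_1-\sin^2\alpha_2
=2\sin\alpha_1\sin\alpha_2\cos(\alpha_1+\alpha_2)\ge0 .
\]
Equations~\eqref{eq:P} and \eqref{eq:three} then give
\begin{equation}
G\big[P(\beta)-\sin^2(\Theta-\beta)\big]\ge
G\big[\sin^2(\vartheta-\Theta)+s_2^2\cos^2\tilde\beta
+p\sin2\tilde\beta\big]\ge\kappa\Sigma .
\end{equation}

(ii) \textit{Quadratic Zeeman energy.} The angles $\arcsin|f|$ and
$\arcsin|s_1|$ are the distances of $\vec s$ from two great circles that
meet at the angle $\eta$. They differ by at most $\eta$, so
$\vartheta\le\arcsin|s_1|$. Hence
\begin{equation}
y\equiv|s_1|-\sin\Theta\ge0,
\end{equation}
and the comparison state has no more quadratic Zeeman energy than $u$. For
later use, let $v=s_1\cos\Theta-s_3\sin\Theta$. From
$s_1=(s_1\sin\Theta+s_3\cos\Theta)\sin\Theta+v\cos\Theta$ we get
$y\le|v|$. Thus
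\begin{equation}
\sigma^2\equiv y^2+s_2^2\le v^2+s_2^2=P(\Theta)\le\Sigma .
\label{eq:sigma}
\end{equation}

(iii) \textit{Kinetic energy.} Since $\vartheta$ is a distance on the
sphere up to a constant, $|\nabla\vartheta|\le|\nabla\vec s|$. Therefore
$|\nabla\Theta|^2\le|\nabla\vec s|^2+(\partial_rB)^2$ almost everywhere.
The kinetic energy density of $u$, minus that of the comparison state, is
then at least $\rho X/r^2$, with
\begin{equation}
X=\big[J^2+\ell^2(s_1^2+s_2^2)-4|J\ell s_1s_2|\big]
-\ell^2\sin^2\Theta-\sin^2B\cos^2B .
\end{equation}
For $J=0$ we have $X\ge0$, because $y\ge0$ and $\cos B=0$. For $J\ne0$ we
claim that
\begin{equation}
X\ge-8\ell^2\sigma^2\sin^2B .
\label{eq:claim}
\end{equation}
Suppose first that $\sigma^2\ge1/4$. The square bracket is a sum of
squares, as in Eq.~\eqref{eq:sector}. Hence
$X\ge-(\ell^2+1)\sin^2B\ge-2\ell^2\sin^2B$, which gives
Eq.~\eqref{eq:claim}. Suppose next that $\sigma^2<1/4$. We use
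$s_1^2-\sin^2\Theta\ge y^2$, $|s_1|\le y+\sin B$ and
$\sin^2B\cos^2B\le1/4$, together with
\[
4|J\ell s_2|\,y\le(J^2+\ell^2)\sigma^2,\qquad
4|J\ell s_2|\sin B\le\tfrac12J^2+8\ell^2\sigma^2\sin^2B .
\]
These give
$X+8\ell^2\sigma^2\sin^2B\ge J^2(\frac12-\sigma^2)-\frac14\ge0$, which
proves the claim. Since $\sin B\le r/r_0$, Eqs.~\eqref{eq:sigma} and
\eqref{eq:claim} give $X/r^2\ge-8E_L\Sigma$.

We add (i)--(iii) and apply Eq.~\eqref{eq:sym} to the comparison state:
\begin{equation}
Q[u]\ge\int\rho\Big[\tfrac43\kappa\sin^2(\Theta-\theta)
+(\kappa-8E_L)\Sigma\Big].
\end{equation}
By the Cauchy-Schwarz inequality,
$\sin^2(\vartheta-\theta)\le\frac43\sin^2(\Theta-\theta)
+4\sin^2(\vartheta-\Theta)$. Equation~\eqref{eq:P} then gives
$P(\theta)\le\frac43\sin^2(\Theta-\theta)+\Sigma$. As $\kappa>8E_L$, it
follows that $Q[u]\ge(\kappa-8E_L)\int\rho P(\theta)$. Both sides are
additive over $J$ and over real and imaginary parts. For every state,
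therefore,
\begin{equation}
Q[\Psi]\ge(\kappa-8E_L)\int n_\perp,\qquad
n_\perp=n-|\xi(\theta)^\dagger\Psi|^2 .
\label{eq:Q}
\end{equation}

\subsection{Spin-dependent interaction and uniqueness}

The states $\Psi$ and $\Psi_0$ have the same norm, and $Q[\Psi_0]=0$.
Hence, exactly,
\begin{equation}
E[\Psi]-E[\Psi_0]=Q[\Psi]+\frac{c_0}{2}\int(n-n_0)^2
+\frac{c_2}{2}\int|\Psi^\dagger\vec F\Psi|^2 .
\label{eq:diff}
\end{equation}
In the Cartesian basis,
$|\Psi^\dagger\vec F\Psi|^2=n^2-|\Psi\cdot\Psi|^2$. Since $\xi(\theta)$ is
a real vector, $|\Psi\cdot\Psi|\ge n-2n_\perp$. For $n_\perp\le n/2$ this
gives $|\Psi^\dagger\vec F\Psi|^2\le4nn_\perp-4n_\perp^2$. For
$n_\perp\ge n/2$ we use
$|\Psi^\dagger\vec F\Psi|^2\le n^2\le4nn_\perp-3n_\perp^2$. In both cases
\begin{equation}
|\Psi^\dagger\vec F\Psi|^2\le4n_0n_\perp+4(n-n_0)n_\perp-3n_\perp^2
\le4n_Mn_\perp+\tfrac43(n-n_0)^2 .
\end{equation}
Inserting this and Eq.~\eqref{eq:Q} into Eq.~\eqref{eq:diff} proves
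Eq.~\eqref{eq:thm2}.

If $E[\Psi]=E[\Psi_0]$, then $n_\perp=0$ and $n=n_0$. Thus
$\Psi=\varphi(\vec r)\Psi_0$ with $|\varphi|=1$. Because $\Psi_0$ is real
in the Cartesian basis, the energy difference is then
$\int n_0|\nabla\varphi|^2$. Since $n_0>0$ everywhere, $\varphi$ is
constant. This completes the proof of Theorem~2.

\subsection{Necessity of a threshold}

Consider atoms on a thin ring at $r=2r_0$, with $\tan\beta=2$, $q=0$ and
negligible interactions. Then $G=5G_0$. The vortex-free state
$|m_F=1\rangle$ has energy $G(1-\frac12\sin^2\beta)=3G_0$. The symmetric
states have the energy matrix
\begin{equation}
\begin{pmatrix}E_L/4+G_0&-2G_0\\-2G_0&4G_0\end{pmatrix}.
\end{equation}
Its lowest eigenvalue exceeds $3G_0$ when $(E_L/4-2G_0)G_0>4G_0^2$, that
is, when $G_0<E_L/24$. The polar vortex is then not the ground state. For
the same profile, Eq.~\eqref{eq:cond} requires $G_0>32E_L$. The scaling of
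the threshold with $\ell^2/r_0^2$ is therefore optimal; we do not claim
that the numerical constant is.

\end{document}
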